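\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\K}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gsk}{\mathbf{K}_+}
\newcommand{\ggk}{\mathbf{K}\,}
\newcommand{\isp}{\mathrm{I}_{\mathrm{sp}}}
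\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\title[Two Euler characteristics in $T$-convex valued fields]{Two Euler characteristics and the Hrushovski--Kazhdan isomorphism in $T$-convex valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yin's theorem that, in a power-bounded $T$-convex valued field, the Grothendieck semiring of the $\VF$-sort is canonically isomorphic to that of the $\RV$-sort modulo blowups. Two Euler characteristics are built directly from the o-minimal one. Together with dimension they classify definable sets up to definable bijection, whether or not $T$ is power-bounded. The isomorphism then comes down to finding two generators for a group on the $\RV$-side. Special bijections, $2$-cells and the valuation property are not used.
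\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK} describes the definable sets of an algebraically closed valued field, up to definable bijection, by their leading terms. Yin \cite{Yin} established the counterpart of this description for o-minimal fields with a convex valuation, such as the Hahn field $\mathbb{R}(\!(t^{\mathbb{Q}})\!)$ with restricted analytic functions. Our purpose is to show that the ordering allows a much shorter proof.

Let $T$ be a complete o-minimal theory of real closed fields, possibly with more structure. Let $\VF$ be a model of $T$ and $\OO$ a proper $T$-convex subring \cite{DL}, with maximal ideal $\MM$. The leading terms form the group $\RV = \VF^\times/(1+\MM)$. Definable sets in the two sorts give rise to a category $\VF_*$, filtered by dimension, and a graded category $\RV[*]$. Taking preimages under $\VF^\times \to \RV$ defines a lifting map $\LL$ from the objects of the second to those of the first. The main theorem of \cite{Yin}, Theorem~5.40 there, says that for power-bounded $T$ this map induces an isomorphism of Grothendieck semirings, with inverse
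\[
\textstyle \int_+ : \gsk \VF_* \longrightarrow \gsk \RV[*]/\isp .
\]
The congruence $\isp$ is defined by blowups, which record that $1+\MM$ is a translate of $\MM$.

Yin's proof follows the plan of \cite{HK}. Special bijections bring each set into the image of $\LL$, and bijections are lifted from $\RV$ to $\VF$. The kernel is computed in one variable, and then in general by a Fubini theorem resting on a decomposition into $2$-cells. All of this needs a fine analysis of definable functions on discs, based on the valuation property. Stout and Vermeulen \cite{SV} have since extended the theorem to effective Hensel minimal theories. They too begin in dimension one and continue by a Fubini theorem and a reduction to unary maps.

In \cite{Yin}, two Euler characteristics $\chi_g, \chi_b : \gsk \VF_* \to \Z$ are obtained at the very end, as consequences of the theorem. We construct them first and deduce the theorem from them. There are three steps.
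\begin{enumerate}[{Step} 1.]
\item Every definable subset of $\VF^n$ is a boolean combination of sets $F^{-1}(\OO)$, where $F \geq 0$ is definable without the valuation. We let $\chi_g$ and $\chi_b$ of such a set be the o-minimal Euler characteristics of $\{F \leq r\}$ and $\{F < r\}$ for large $r \in \OO$. That the choice of $F$ is irrelevant is a fact about o-minimal cells in the plane (Lemma~\ref{plane}). Invariance under definable bijections follows at once.
\item A set of dimension $k \geq 1$ contains a copy of every set of dimension at most $k$. So the isomorphism classes of dimension $k$ already form a group, and we may subtract freely. This group is $\Z^2$. Thus $(\dim, \chi_g, \chi_b)$ is a complete invariant (Theorem~\ref{class}).
\item Modulo $\isp$, the classes of degree $k \geq 1$ in $\gsk \RV[*]$ form a group for the same reason. It has two generators (Corollary~\ref{twogen}), which $\LL$ sends to a basis of $\Z^2$. So $\LL$ is bijective (Theorem~\ref{main}).
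\end{enumerate}
We also recover Yin's description of the Grothendieck ring (Theorem~\ref{ring}). Besides textbook o-minimality, we quote quantifier elimination for $(\VF,\OO)$, the structure carried by the residue field and the value group, and the Wilkie inequality. These come from \cite{DL, D97} and are inputs to \cite{Yin} as well. From \cite{Yin} we take only definitions. Power-boundedness is needed only for the two generators in Step~3.

Several of the ideas have precedents. Theorem~\ref{class} is an analogue of the classification of o-minimal sets by dimension and Euler characteristic \cite[Ch.~8, (2.11)]{D98}, and of $p$-adic sets by dimension \cite{Cl}. The truncation in Step~1 is modeled on the two Euler characteristics of semilinear sets \cite{Sch, KF}, \cite[\S~9]{HK}. For Milnor fibers, Fichou and Yin \cite{FY} use the results of \cite{Yin} to compare its invariants with topological Euler characteristics. The extension of an additive function from a lattice of sets is classical \cite{Gro}, and the semigroup argument in Step~2 is Cuntz's \cite{Cu}, from the $K$-theory of purely infinite $C^*$-algebras.

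The method depends on the ordering and on the freedom to rescale sets. It does not treat volume forms, nor the other valued fields covered by \cite{HK, SV}.

\section{Preliminaries on $T$-convex valued fields}

\subsection{Notation and conventions}

We extend $T$ by definitions so that it is universally axiomatized and eliminates quantifiers. A convex subring is \emph{$T$-convex} if it is closed under all continuous functions $\VF \to \VF$ definable in $T$ without parameters. We work in a sufficiently saturated pair $(\VF, \OO)$, where $\VF \models T$ and $\OO \neq \VF$ is $T$-convex. Power-boundedness is assumed only where we say so.

\begin{nota}
Let $\res : \OO \to \K$ be the residue map. Let $\rv : \VF \to \RV_0 = \RV \cup \{0\}$ be the quotient map, with $\rv(0)=0$, applied to tuples coordinatewise. The ordering of $\VF$ induces one on $\RV_0$, and a superscript $+$ indicates the strictly positive elements of a set. We regard $\K^\times$ as a subgroup of $\RV$, so the value group is $\Gamma = \RV^+/\K^+$. With $H = \rv(\MM^+)$ we have
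\[
\RV^+ = H \sqcup \K^+ \sqcup H^{-1}, \qquad H < \K^+ < H^{-1}.
\]
For a $T$-submodel $M$ of $\VF$, we write $\RV(M)$, $\K(M)$, $\Gamma(M)$ for the corresponding substructures, and $M\la a \ra$ for the $T$-submodel generated by a tuple $a$ over $M$.
\end{nota}

\begin{hyp}\label{base}
We fix a small $T$-submodel $S \not\sub \OO$ and an element $c \in S$ with $c > \OO$. This is the assumption on parameters under which Yin's theorem is stated \cite[Hypothesis~5.11]{Yin}.
\end{hyp}

\begin{conv}
\emph{Definable} means definable over $S$ in $(\VF,\OO)$, and \emph{$T$-definable} means definable over $S$ without $\OO$. A subset of $\VF^n \times \RV_0^m$ is definable if its preimage in $\VF^{n+m}$ is.

The field $\K$ is a model of $T$, in such a way that $\res$ commutes with every continuous function $\VF^n \to \VF$ definable in $T$ without parameters \cite[2.16, 2.20]{DL}. Every parameter-free relation of $T$ is a boolean combination of zero sets of such functions, since cells are locally closed. So the $T$-structure of $\K$ is definable in our sense. It follows that the two-sorted language of \cite{Yin} has the same definable sets as ours.
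\end{conv}

We use o-minimal monotonicity, cell decomposition, dimension and the Euler characteristic $\chi$ as in \cite[Chs.~3, 4]{D98}. Recall that $\chi$, which is defined with arbitrary parameters, is additive, multiplicative and invariant under bijections of the o-minimal structure. It is $1$ on a point, $-1$ on an open interval and $0$ on a half-open interval. For a map $\pi : Y \to Z$ of the o-minimal structure, $\chi(\pi^{-1}(z))$ is constant on each cell of some decomposition of $Z$. If it has the constant value $e$ on $Z$, then $\chi(Y) = e\chi(Z)$.

\begin{nota}[Grothendieck semigroups]\label{groth}
Our categories $\mathcal{C}$ have disjoint unions, so $\gsk \mathcal{C}$ is the commutative monoid of isomorphism classes. Its groupification is $\ggk \mathcal{C}$. A $\Z$-linear relation among the indicator functions $\one_A$ of subobjects of one object yields the same relation among their classes in $\ggk \mathcal{C}$, as one sees by cutting into atoms. In a commutative monoid, $x \leq y$ means that $y = x+z$ for some $z$.
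\end{nota}

\subsection{Consequences of quantifier elimination}

\begin{thm}[{\cite[Theorem~3.10]{DL}}]\label{qe}
The theory of models of $T$ with a predicate for a proper $T$-convex subring eliminates quantifiers. In particular, $(M, \OO \cap M)$ is an elementary substructure of $(\VF,\OO)$ for every $T$-submodel $M \supseteq S$.
\end{thm}

So every nonempty definable set has a definable point. The next lemma is also standard; compare \cite[\S~2]{D97}.

\begin{lem}\label{skolem}
For a definable set $E \sub \VF^n \times \VF^m$ there are finitely many $T$-definable maps $g_i : \VF^n \to \VF^m$ such that every nonempty fiber $E_a$ contains some $g_i(a)$. A definable bijection between subsets of $\VF^n$ and $\VF^m$ is, on each piece of a finite definable partition, the restriction of a $T$-definable bijection.
\end{lem}
\begin{proof}
By Theorem~\ref{qe}, a nonempty fiber $E_a$ has a point in $S\la a \ra$. Compactness gives the first claim. For a bijection $f : A \to B$, take such maps $g_i$ for the graph of $f$ and $h_j$ for that of $f^{-1}$. Then $g_i$ is injective on the $T$-definable set $Y_{ij} = \{a : h_j(g_i(a)) = a\}$, and the sets $\{a \in A \cap Y_{ij} : f(a) = g_i(a)\}$ cover $A$.
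\end{proof}

\begin{defn}[Basic sets]
A \emph{gauge} is a $T$-definable function $F : \VF^n \to [0,\infty)$. The set $F^{-1}(\OO)$ is called \emph{basic}, and $F$ is a gauge for it.
\end{defn}

The gauges $\min(F,G)$ and $\max(F,G)$ show that basic sets are closed under union and intersection. A $T$-definable set is basic: take $F=0$ on it and $F = c$ elsewhere. By Theorem~\ref{qe}, every definable subset of $\VF^n$ is a boolean combination of basic sets. The indicator functions of basic sets span a unital ring, so we obtain:

\begin{lem}\label{span}
The indicator function of a definable subset of $\VF^n$ is a $\Z$-linear combination of indicator functions of basic sets.
\end{lem}

For $A \sub \VF^n$, let $\dim A$ be the largest $d$ such that some coordinate projection of $A$ to $\VF^d$ has nonempty interior, with $\dim \emptyset = -\infty$.

\begin{lem}\label{dim}
For a definable set $A \sub \VF^n$ there are $T$-definable sets $Y \sub A \sub Z$ with $\dim Y = \dim Z$. The dimension of a finite union of definable sets is the maximum of their dimensions, and definable bijections preserve dimension.
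\end{lem}
\begin{proof}
Assume $A \neq \emptyset$ and write it as a boolean combination of basic sets. Decompose $\VF^n$ into $T$-definable cells on which their gauges are continuous. Since $\OO$ is open and closed, $A$ meets each cell in a relatively open set. Let $Z$ be the union of the cells that meet $A$, and $C$ one of largest dimension among them. There is an open box $B$ with $\emptyset \neq B \cap C \sub A$, and by Theorem~\ref{qe} its corners may be taken in $S$. Put $Y = B \cap C$. The other claims now follow from their o-minimal versions and Lemma~\ref{skolem}.
\end{proof}

\subsection{Definable subsets of $\RV^+$}

In this subsection $T$ is power-bounded, with field of exponents $\KK$. The power functions $x \mapsto x^\lambda$, $\lambda \in \KK$, are definable in $T$ without parameters \cite[\S~3]{D97}. They preserve $1 + \MM$ and make $\RV^+$ and $\Gamma$ into $\KK$-vector spaces. Below, $\rk$ is the rank with respect to definable closure in models of $T$.

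\begin{thm}[{Wilkie inequality, \cite[Corollary~5.6]{D97}}]\label{wilkie}
Let $M \supseteq S$ be a $T$-submodel, $a \in \VF$ and $N = M\la a \ra$. Then
\[
\rk(\K(N) \mid \K(M)) + \dim_{\KK} \Gamma(N)/\Gamma(M) \leq 1.
\]
\end{thm}

Let $\mathcal{J}$ consist of the following five initial segments of $\RV^+$:
\[
H, \qquad \{t : 0 < t<1\}, \qquad \{t : 0 < t \leq 1\}, \qquad H \cup \K^+, \qquad \RV^+.
\]

\begin{lem}\label{line}
Let $s \in \RV^n$. The indicator function of an $s$-definable subset of $\RV^+$ is a $\Z$-linear combination of functions $\one_{pJ}$, where $J \in \mathcal{J}$ and $p \in \RV^+$ is $s$-definable.
\end{lem}
\begin{proof}
Consider a small $T$-submodel $M \supseteq S$ and an element $a > 0$ with $t = \rv(a) \notin \RV(M)$. Put $N = M \la a \ra$. Theorem~\ref{wilkie} leaves two cases.

Case (1): $t$ lies in no coset $p\K^+$ with $p \in \RV^+(M)$. Then $\K(N) = \K(M)$ and $\RV^+(N) = \RV^+(M)\, t^{\KK}$. As the residue field has not grown, $x \in N$ lies in $\OO$ if and only if $|x| < b$ for some $b \in M \cap \OO$.

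Case (2): $t \in p\K^+$ with $p \in \RV^+(M)$. Then $t/p \notin \K(M)$, so $\Gamma(N) = \Gamma(M)$ and $\K(N)$ is the $T$-model generated by $t/p$ over $\K(M)$. Thus $\RV^+(N) = \RV^+(M)\, \K^+(N)$. As the value group has not grown and is divisible, $x \in N$ lies in $\OO$ if and only if $|x| < b$ for all $b \in M$ with $b > \OO$.

In both cases the elements of $\RV(N)$ are definable over $\RV(M) \cup \{t\}$. Start from $S$ and adjoin, one at a time, a preimage of each $|s_i|$ that does not have one yet. This produces a model $M$ such that $s \in \RV(M)^n$ and every element of $\RV(M)$ is $s$-definable. Fix this $M$.

Suppose that $t, t' \in \RV^+$ belong to the same sets $pJ$, for $p \in \RV^+(M)$ and $J \in \mathcal{J}$. We claim that they have the same type over $M$. If one of them is in $\RV(M)$, they are equal. Otherwise, preimages $a$, $a'$ of $t$, $t'$ make the same cut in $M$, so there is a $T$-isomorphism $M\la a \ra \to M \la a' \ra$ over $M$ sending $a$ to $a'$. Since $p\K^+ = p(H \cup \K^+) \mi pH$, both fall under the same case above. Hence this isomorphism respects $\OO$, and the claim follows from Theorem~\ref{qe}.

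By compactness, every $M$-definable subset of $\RV^+$ is a boolean combination of the sets $pJ$. These form a chain that includes $\RV^+$, so their indicator functions span a unital ring.
\end{proof}

\section{Classification of definable sets in $\VF$}

\begin{defn}[$\VF$-categories]
For a definable set $A \sub \VF^n \times \RV_0^m$, let $\dim_{\VF} A$ be the maximum of the dimensions of the fibers $A_t$, $t \in \RV_0^m$. The category $\VF[k]$ consists of the sets $A$ with $\dim_{\VF} A \leq k$ whose fibers over $\VF^n$ are finite, and of the definable bijections between them. The union of these categories is $\VF_*$.
\end{defn}

\begin{rem}[Removing $\RV$-coordinates]\label{remove}
Let $A \in \VF_*$ be nonempty. Its fibers $A_a$, $a \in \VF^n$, have bounded size by saturation. Listing them lexicographically gives a definable bijection from $A$ onto
\[
A' = \{(a,i) : i \in \N,\ 1 \leq i \leq |A_a|\} \sub \VF^{n+1}.
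\]
Let $d = \dim A'$, which is the dimension of the projection of $A$ to $\VF^n$. Clearly $\dim_{\VF} A \leq d$. By Lemmas~\ref{skolem} and~\ref{dim}, there are a cell $C$ of dimension $d$ and a $T$-definable map $g$ with $(a, \rv(g(a))) \in A$ for all $a \in C$. We may assume that each coordinate of $g$ is continuous on $C$, and either identically zero or nowhere zero. Then $\rv \circ g$ is locally constant on $C$, so $\dim_{\VF} A = d$. We may therefore treat the objects of $\VF_*$ as subsets of powers of $\VF$, and write $\dim$ for $\dim_{\VF}$.
\end{rem}

\subsection{Two Euler characteristics}

A statement holds \emph{for large} $r, s, \ldots \in \OO$ if, for some $r_0 \in \OO$, it holds whenever all of $r, s, \ldots$ are in $\OO$ and exceed $r_0$.

\begin{lem}\label{plane}
Let $F$, $G$ be gauges on $\VF^n$. Each of the numbers
\[
\chi(\{F \leq r,\ G \leq s\}), \qquad \chi(\{F < r,\ G < s\})
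\]
is constant for large $r, s \in \OO$.
\end{lem}
\begin{proof}
By symmetry it suffices to show that they do not depend on $r$. Let $\pi = (F,G)$. Decompose $[0,\infty)^2$ into cells $C$ on each of which the fibers of $\pi$ have a constant Euler characteristic $e_C$. Then $\chi(\pi^{-1}(B)) = \sum_C e_C\, \chi(C \cap B)$ for every rectangle $B$. So it is enough to show, for each cell $C$ and large $r, r', s \in \OO$ with $r < r'$, that the two numbers
\begin{equation}\label{strips}
\chi\bigl(C \cap ((r,r'] \times [0,s])\bigr), \qquad \chi\bigl(C \cap ([r,r') \times [0,s))\bigr)
\end{equation}
vanish. The projection $I$ of $C$ to the first coordinate either contains or misses a final segment of $\OO$. If it misses one, both sets are empty, so suppose that it contains one.

The cell $C$ is the graph of a continuous function $g_1 = g_2$ on $I$, or the band between continuous functions $g_1 < g_2$. Here $g_1 \geq 0$, and $g_2 = \infty$ is allowed for a band. Put $\epsilon = 1$ for a graph and $\epsilon = -1$ for a band. Let $u \in I$. The set $C_u \cap [0,s]$ has Euler characteristic $\epsilon$ if $g_2(u) \leq s$, and otherwise it is empty or a half-open interval. The set $C_u \cap [0,s)$ has Euler characteristic $\epsilon$ if $g_1(u) < s$, and otherwise it is empty. Thus the numbers \eqref{strips} are $\epsilon \chi(I_2)$ and $\epsilon \chi(I_1)$, where
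\[
I_2 = \{u \in (r,r'] : g_2(u) \leq s\}, \qquad I_1 = \{u \in [r,r') : g_1(u) < s\}.
\]
Fix $i \in \{1,2\}$ and a final segment $D$ of $\OO$ on which $g_i$ is monotone, and take $r \in D$. If $g_i$ is nondecreasing on $D$ then, by continuity, $I_i$ is empty or a half-open interval. If $g_i$ has no value in $\OO$ on $D$, then $I_i$ is empty. In the remaining case $g_i$ is decreasing on $D$ and $g_i(u_0) \in \OO$ for some $u_0 \in D$. Then $I_i$ is the whole half-open interval as soon as $r > u_0$ and $s > g_i(u_0)$. In every case $\chi(I_i) = 0$.
\end{proof}

\begin{prop}\label{euler}
There are unique semiring homomorphisms $\chi_g, \chi_b : \gsk \VF_* \to \Z$ such that, for every gauge $F$ and large $r \in \OO$,
\begin{equation}\label{formula}
\chi_g(F^{-1}(\OO)) = \chi(\{F \leq r\}), \qquad \chi_b(F^{-1}(\OO)) = \chi(\{F < r\}).
\end{equation}
\end{prop}
\begin{proof}
Suppose that $F^{-1}(\OO) = G^{-1}(\OO)$, and let $r \in \OO$ be large. The image of $\{F \leq r\}$ under $G$ is a finite union of points and intervals inside $\OO$, so it has an upper bound in $\OO$. Hence $\{F \leq r\} \sub \{G < s\}$ for all sufficiently large $s \in \OO$. The right-hand sides of \eqref{formula} are therefore the two constants of Lemma~\ref{plane}. The same holds for $G$. So \eqref{formula} defines $\chi_g$ and $\chi_b$ on basic sets. Let $\mu$ be either of them.

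We have $\mu(\emptyset) = 0$. Taking the minimum and the maximum of two gauges gives
\[
\mu(A \cup B) + \mu(A \cap B) = \mu(A) + \mu(B).
\]
Let $A_1, \ldots, A_m \sub \VF^n$ be basic and $\phi = \sum_i \one_{A_i}$. Replacing $(A_i, A_{i+1})$ by $(A_i \cup A_{i+1}, A_i \cap A_{i+1})$ changes neither $\phi$ nor $\sum_i \mu(A_i)$. After $m$ passes through $i = 1, \ldots, m-1$ the sets form a decreasing chain, whose $j$th member must be $\{\phi \geq j\}$. So $\sum_i \mu(A_i)$ depends only on $\phi$. Consequently $\mu$ extends linearly to the span of the indicator functions of basic sets. By Lemma~\ref{span}, it has a unique additive extension to the definable subsets of $\VF^n$.

The gauge $\max(F(x), G(y))$ shows that $\mu(A \times B) = \mu(A)\mu(B)$ for basic sets. By linearity this holds for all definable sets.

It remains to prove invariance under definable bijections. By Lemma~\ref{skolem}, we need only show $\mu(\theta(A)) = \mu(A)$ for a $T$-definable bijection $\theta : Y \to Y'$ and a definable set $A \sub Y$. Multiplying the expression in Lemma~\ref{span} by $\one_Y$, we may assume that $A$ is basic. Choose a gauge $F$ for $A$ that equals $c$ outside $Y$. Then $F \circ \theta^{-1}$, extended by $c$ outside $Y'$, is a gauge for $\theta(A)$. For $r \in \OO$, the sublevel sets of the two gauges correspond under $\theta$, and so have the same Euler characteristic.
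\end{proof}

We write $\bchi = (\chi_g, \chi_b)$, a homomorphism into the product ring $\Z^2$.

\begin{exam}\label{values}
Both components of $\bchi$ agree with $\chi$ on $T$-definable sets. The intervals $(0,r]$ and $(0,r)$ compute $\bchi(\OO^+)$, and inversion maps $\MM^+$ onto $\VF^+ \mi \OO^+$. Therefore
\[
\bchi(\{0\}) = (1,1), \quad \bchi(\OO^+) = (0,-1), \quad \bchi(\MM^+) = (-1,0), \quad \bchi(\MM) = (-1,1).
\]
\end{exam}

\subsection{A complete invariant}

The following is the argument of \cite[\S~1]{Cu}, stated for monoids.

\begin{lem}\label{cuntz}
Let $\sM$ be a commutative monoid with an element $u$ such that $x \leq u$ for all $x \in \sM$. Then the natural map from $G = \{x \in \sM: u \leq x\}$ to the groupification of $\sM$ is bijective.
\end{lem}
\begin{proof}
For $x, y \in G$ we have $x + u \leq u \leq y$. So $y = x + (u+z)$ for some $z$, and $u + z \in G$. A nonempty commutative semigroup in which all equations $x + w = y$ are solvable is a group, so $G$ is a group. Let $e$ be its neutral element. The homomorphism $\sM \to G$, $x \mapsto x + e$, is the identity on $G$ and factors through the groupification. This gives injectivity. The idempotent $e$ vanishes in the groupification, so the image of $G$ is a subgroup containing the image of $\sM$. This gives surjectivity.
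\end{proof}

\begin{thm}\label{class}
For $k \geq 1$, the map $\bchi : \ggk \VF[k] \to \Z^2$ is an isomorphism, and $\bchi$ maps the classes of dimension $k$ in $\gsk \VF_*$ bijectively onto $\Z^2$. Two objects of $\VF_*$ are definably bijective if and only if they have the same $\dim$, $\chi_g$ and $\chi_b$.
\end{thm}
\begin{proof}
A $T$-definable cell of dimension $d$ is $T$-definably bijective to $\VF^d$, and $\VF^k$ contains any finite number of disjoint copies of itself. By Lemma~\ref{dim}, every object of $\VF[k]$ therefore embeds definably in $\VF^k$, and it contains a copy of $\VF^k$ if and only if its dimension is $k$. By Lemma~\ref{cuntz} with $u = [\VF^k]$, the classes of dimension $k$ map bijectively onto $\ggk \VF[k]$.

By Lemma~\ref{span} and Notation~\ref{groth}, this group is generated by the classes of the basic sets $F^{-1}(\OO) \sub \VF^k$. Such a set is isomorphic to the part of $\{(F(a), a) : a \in \VF^k\}$ whose first coordinate is in $\OO$. Decompose this graph into cells. If a cell has projection $I$ to the first coordinate, then it is $T$-definably bijective over $I$ to some $I \times \VF^d$, where $\dim I + d \leq k$. Since $I \sub [0,\infty)$ is a point or an open interval, $I \cap \OO$ is empty, all of $I$, or a translate of $\OO^+$. So $\ggk \VF[k]$ is generated by the classes $[\VF^d]$, $d \leq k$, and $[\OO^+ \times \VF^d]$, $d < k$.

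The set $\VF$ is the disjoint union of a point and two copies of itself. Hence $[Z \times \VF] = -[Z]$ in $\ggk \VF[k]$ whenever $\dim Z < k$. Thus $[\{0\}]$ and $[\OO^+]$ generate the group. By Example~\ref{values}, $\bchi$ sends them to a basis of $\Z^2$, so it is an isomorphism. This proves the theorem in positive dimension. Finite sets are classified by their cardinality, which equals $\chi_g$.
\end{proof}

\section{The Grothendieck semiring of $\RV$}

\begin{defn}[$\RV$-categories]
An object of $\RV[k]$ is a pair $(U,f)$, where $U \sub \RV_0^m$ is definable and $f : U \to \RV^k$ is definable and has finite fibers. A morphism $(U,f) \to (V,g)$ is any definable bijection $U \to V$. We put $\RV[{\leq}k] = \bigoplus_{i \leq k} \RV[i]$ and $\RV[*] = \bigoplus_i \RV[i]$. Cartesian product makes $\gsk \RV[*]$ a graded semiring. The \emph{degree} of a nonzero element is the index of its last nonzero component.
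\end{defn}

A definable subset of $\RV^k$ is an object of $\RV[k]$ by means of the inclusion map. These objects generate $\gsk \RV[k]$, since the ordering lets us split any $(U,f)$ into finitely many pieces on which $f$ is injective.

\begin{nota}
The unit $1$ is the class of a point in $\gsk \RV[0] = \N$. In $\gsk \RV[1]$ we set
\[
\xi = [\{1\}], \qquad \tau = [\K^+], \qquad \eta = [H].
\]
Thus $[\RV] = 4\eta + 2\tau$, and the set $\RV^{\circ\circ} = \rv(\MM \mi \{0\})$ has class $2\eta$.
\end{nota}

\subsection{Blowups}

\begin{defn}[{Blowups, \cite[Definitions~5.27, 5.31]{Yin}}]
Let $(U,f) \in \RV[k]$, and suppose that the map $f'$ obtained by omitting the $j$th coordinate of $f$ still has finite fibers. The corresponding \emph{elementary blowup} is the sum of $(U, f') \in \RV[k-1]$ and $(U \times \RV^{\circ\circ}, f^\flat) \in \RV[k]$, where $f^\flat(u,s)$ is $f(u)$ with its $j$th coordinate multiplied by $s$. A \emph{blowup} of an object of $\RV[*]$ is the result of finitely many steps, each replacing a definable subobject of one component by an elementary blowup of an isomorphic object. Two objects are related by $\isp$ if they have isomorphic blowups.
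\end{defn}

The next fact is known from \cite{HK, Yin}. We prove it by the usual diamond argument for rewriting systems.

\begin{lem}\label{isp}
The relation $\isp$ is the semiring congruence on $\gsk \RV[*]$ generated by $(\xi, 1 + 2\eta)$. It preserves degree.
\end{lem}
\begin{proof}
Put $\beta = 1 + 2\eta$, and draw an arrow $w + y\xi \to w + y\beta$ for all $w, y \in \gsk \RV[*]$. In the definition above, $(U,f)$ and its elementary blowup have classes $y\xi$ and $y\beta$, where $y = [(U,f')]$. Every homogeneous $y$ arises in this way, by appending the constant coordinate $1$. So the classes of the blowups of an object are those that can be reached from its class along arrows. Arrows preserve degree and are stable under adding, or multiplying by, a fixed element. Hence the equivalence relation they generate is the congruence generated by $(\xi,\beta)$.

It remains to see that $\isp$ is transitive. For this it suffices that any two arrows with a common source can be completed by two arrows with a common target. Suppose $w + y\xi = w' + y'\xi$. Realize both decompositions in one object and intersect them. Multiplication by $\xi$ does not change underlying sets, so it is injective, and every decomposition of $y\xi$ comes from one of $y$. We obtain
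\[
y = y_0 + y_1, \quad y' = y_0 + y_2, \quad w = z + y_2\xi, \quad w' = z + y_1\xi.
\]
Then both $w + y\beta$ and $w' + y'\beta$ have an arrow to $z + (y_0+y_1+y_2)\beta$.
\end{proof}

Let $\sQ$ be the semiring $\gsk \RV[*]/\isp$. Its elements of degree at most $k$, together with $0$, form the monoid $\sQ_k = \gsk \RV[{\leq}k]/\isp$. A summand of an element of $\sQ_k$ is again in $\sQ_k$.

\begin{lem}\label{absorb}
For $k \geq 1$, the elements of degree $k$ in $\sQ$ map bijectively onto the groupification of $\sQ_k$.
\end{lem}
\begin{proof}
We have $\xi \leq \tau \leq \eta$, because $1 \in \K^+$ and $\rv(1/c)\K^+ \sub H$. So the relation $\xi = 1 + 2\eta$ gives $1 \leq \xi$, $\eta \leq \xi$ and $2\xi \leq \xi$ in $\sQ$. It follows that $m\xi \leq \xi$ for all $m \in \N$, and that $[\RV] \leq 6\xi \leq \xi$. Multiplying, we get $[\RV]^i \leq \xi^k$ for $i \leq k$, and $m\xi^k \leq \xi^k$. Every $x \in \sQ_k$ is bounded by a finite sum of such powers $[\RV]^i$, so $x \leq \xi^k$. Since nonempty definable sets have definable points, $\xi^k \leq x$ if and only if $x$ has degree $k$. Now apply Lemma~\ref{cuntz}.
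\end{proof}

\subsection{Generators}

In this subsection $T$ is power-bounded.

\begin{prop}\label{gen}
In $\ggk \RV[*]$ we have $\tau = -\xi$ and $\eta^2 = \xi\eta$. For $k \geq 1$, the group $\ggk \RV[k]$ is generated by $\xi^k$ and $\xi^{k-1}\eta$.
\end{prop}
\begin{proof}
The intervals $(0,1)$ and $(1,\infty)$ of the ordered field $\K$ are definably bijective to $\K^+$, so $\tau = 2\tau + \xi$. Splitting the pairs $(s,t) \in H \times H$ according to whether $t/s$ lies in $H$, $\K^+$ or $H^{-1}$ gives $\eta^2 = \eta^2 + \eta\tau + \eta^2$. The two relations follow. The sets in $\mathcal{J}$ have the classes $\eta$, $\eta + \tau$, $\eta + \tau + \xi$, $\eta + \tau$ and $2\eta + \tau$, all of which lie in $\Z\xi + \Z\eta$.

Let $U \sub \RV^k$ be definable. Splitting by the sign of the last coordinate, we may assume $U \sub \RV^{k-1} \times \RV^+$. By Lemma~\ref{line} and compactness, $\RV^{k-1}$ has a finite definable partition such that, on each piece $W$,
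\[
\textstyle \one_{U_s} = \sum_j m_j \one_{p_j(s) J_j} \qquad \text{for all } s \in W,
\]
with fixed $m_j \in \Z$, $J_j \in \mathcal{J}$ and definable functions $p_j : W \to \RV^+$. The bijections $(s,t) \mapsto (s, p_j(s)t)$ show that the part of $U$ over $W$ has class $\sum_j m_j [W][J_j]$. By induction on $k$, the monomials of degree $k$ in $\xi$ and $\eta$ generate $\ggk \RV[k]$. As $\eta^2 = \xi\eta$, each of them equals $\xi^k$ or $\xi^{k-1}\eta$.
\end{proof}

\begin{cor}\label{twogen}
For $k \geq 1$, the groupification of $\sQ_k$ is generated by $1$ and $\eta$.
\end{cor}
\begin{proof}
It is a quotient of $\bigoplus_{i \leq k} \ggk \RV[i]$ in which $y\xi = y + 2y\eta$ for all $y$ of degree less than $k$. Taking $y = \xi^{i-1}$ and $y = \xi^{i-2}\eta$, and using $\eta^2 = \xi\eta$, we find
\[
\xi^i = \xi^{i-1} + 2\xi^{i-1}\eta \quad (1 \leq i \leq k), \qquad \xi^{i-1}\eta = -\xi^{i-2}\eta \quad (2 \leq i \leq k).
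\]
These express all the generators of Proposition~\ref{gen} in terms of $1$ and $\eta$.
\end{proof}

\section{The Grothendieck homomorphism}

\subsection{The lifting map}

\begin{defn}[Lifting map]
For $(U,f) \in \RV[k]$ let
\[
\LL(U,f) = \{(a,u) \in \VF^k \times U : \rv(a) = f(u)\}.
\]
This is an object of $\VF[k]$, of dimension $k$ unless it is empty. We extend $\LL$ to $\RV[*]$ by taking disjoint unions.
\end{defn}

Thanks to Theorem~\ref{class}, we can see that $\LL$ respects isomorphism without lifting any bijection.

\begin{lem}\label{lift}
The map $\LL$ induces a semiring homomorphism $\sQ \to \gsk \VF_*$, which sends elements of degree $k$ to classes of dimension $k$.
\end{lem}
\begin{proof}
Consider two isomorphic objects of $\RV[k]$. Transporting along the isomorphism, we may write them as $(U,f)$ and $(U,g)$. Let
\[
W = \{(a,b,u) \in \VF^k \times \VF^k \times U : \rv(a) = f(u),\ \rv(b) = g(u)\}.
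\]
By Lemma~\ref{skolem} and Remark~\ref{remove}, there is a definable map $h : \LL(U,f) \to \VF^k$ with $\rv(h(a,u)) = g(u)$. Dividing $b$ coordinatewise by $h(a,u)$, and then arguing symmetrically, we get
\[
\LL(U,f) \times (1+\MM)^k \cong W \cong \LL(U,g) \times (1+\MM)^k.
\]
Now $\bchi(1+\MM) = (-1,1)$ is a unit of $\Z^2$. So $\LL(U,f)$ and $\LL(U,g)$ have the same $\bchi$. They also have the same dimension, and hence are isomorphic by Theorem~\ref{class}.

Thus $\LL$ is defined on $\gsk \RV[*]$, and it clearly preserves sums and products. Since $\LL\xi = [1+\MM] = [\MM] = \LL(1+2\eta)$, it factors through $\sQ$ by Lemma~\ref{isp}.
\end{proof}

\subsection{The main theorems}

\begin{thm}[{\cite[Theorem~5.40]{Yin}}]\label{main}
Suppose that $T$ is power-bounded. For every $k \geq 0$, the lifting map induces an isomorphism $\gsk \RV[{\leq}k]/\isp \to \gsk \VF[k]$. Its inverse $\int_+$ is thus characterized by
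\[
\textstyle \int_+ [A] = [\bm U]/\isp \quad \Longleftrightarrow \quad [A] = [\LL \bm U].
\]
These maps combine to an isomorphism of semirings $\int_+ : \gsk \VF_* \to \gsk \RV[*]/\isp$.
\end{thm}
\begin{proof}
By Lemma~\ref{lift}, it suffices to show that $\LL$ maps the elements of degree $k$ in $\sQ$ bijectively onto the classes of dimension $k$. For $k = 0$ both sides just count finite sets. Let $k \geq 1$. The groupification of $\sQ_k$ is generated by $1$ and $\eta$ (Corollary~\ref{twogen}), and $\bchi \circ \LL$ sends these to the basis $(1,1)$, $(-1,0)$ of $\Z^2$ (Example~\ref{values}). So $\bchi \circ \LL$ is an isomorphism from this group onto $\Z^2$. By Lemma~\ref{absorb}, the composition
\[
\{x \in \sQ : \deg x = k\} \xrightarrow{\ \LL\ } \{[A] \in \gsk \VF_* : \dim A = k\} \xrightarrow{\ \bchi\ } \Z^2
\]
is bijective. The second map is bijective by Theorem~\ref{class}, and hence so is the first.
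\end{proof}

Following \cite{Yin}, put
\[
\textstyle \Z[X,Y^{(2)}] = \Z \oplus \bigoplus_{k \geq 1} (\Z[Y]/(Y^2+Y))X^k, \qquad \Z^{(2)}[X] = \Z[X,Y^{(2)}]/(1+2YX+X).
\]
The element $1 + 2\eta - \xi$ is written there as $\bm 1_{\K} + [\bm P]$.

\begin{thm}[{compare \cite[Theorem~5.41]{Yin}}]\label{ring}
Suppose that $T$ is power-bounded. Then $\int_+$ and the assignments $\tau \mapsto X$, $\eta \mapsto YX$ induce ring isomorphisms
\[
\ggk \VF_* \cong \ggk \RV[*]/(1 + 2\eta - \xi) \cong \Z^{(2)}[X].
\]
Under them, $\chi_g$ is the specialization $(X,Y) \mapsto (1,-1)$ and $\chi_b$ is the specialization $(X,Y) \mapsto (-1,0)$. Together they identify these rings with $\Z \times \Z$.
\end{thm}
\begin{proof}
The first isomorphism is the groupification of Theorem~\ref{main}, in view of Lemma~\ref{isp}. By Proposition~\ref{gen} we have $\eta^2 = -\eta\tau$, and the assignments $X^k \mapsto \tau^k$, $YX^k \mapsto \eta\tau^{k-1}$ define a surjective homomorphism of graded rings $\Z[X,Y^{(2)}] \to \ggk \RV[*]$. For $k \geq 1$, the map $\bchi \circ \LL$ sends $\tau^k$ and $\eta\tau^{k-1}$ to $(1,(-1)^k)$ and $(-1,0)$. These vectors are linearly independent, so the homomorphism is injective too. It sends $1 + 2YX + X$ to $1 + 2\eta - \xi$, which gives the second isomorphism. The values just computed identify $\chi_g$ and $\chi_b$. The last claim follows from Theorem~\ref{class}, since $\ggk \VF_*$ is the colimit of the groups $\ggk \VF[k]$.
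\end{proof}

\begin{rem}[Exponential theories]
Theorem~\ref{class} and Lemmas~\ref{isp}, \ref{absorb} and~\ref{lift} do not use power-boundedness. So for every $T$, including the theory of the real exponential field, $\ggk \VF_* \cong \Z \times \Z$ and $\LL : \sQ \to \gsk \VF_*$ is well defined. The proof of Theorem~\ref{main} shows that $\LL$ is also surjective. We make no claim about its injectivity in the exponential case.
\end{rem}

\end{document}
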